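\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\sfD}{\mathsf D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\UU}{\boldsymbol U}
\newcommand{\rU}{\mathrm U}
\newcommand{\rG}{\mathrm G}
\newcommand{\dd}{\,\mathrm d}
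\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\GMM}{\mathrm{GMM}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Spectral gradient flows below the $L^4$ threshold]{Gradient flows of spectral functionals\\ below the $L^4$ threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $L^2$-gradient flow of $\FF=\KK+\varphi(\lambda_1,\dots,\lambda_J)$, where $\KK$ is a semiconvex functional on Schr\"odinger potentials and the $\lambda_j$ are the eigenvalues of a closed symmetric form perturbed by the potential. Mazzoleni and Savar\'e proved that the Minimizing Movement scheme converges to a solution if the eigenfunctions are relatively compact in $L^4$. We determine how far this assumption can be relaxed.

Suppose that the form domain embeds in $L^p$ and that the admissible potentials are bounded in $L^q$. The scheme converges strongly if $2/p+1/q\le1$. If $4/p+1/q\le3/2$ and $\nabla\varphi$ is locally Lipschitz, its limits also solve the limiting subdifferential inclusion and satisfy the Energy-Dissipation Identity, although the eigenvalues need not be Lipschitz in $L^2$. Both conditions are sharp. When bounded potentials are dense in a suitable sense, we obtain strong convergence for elliptic forms of any order in any dimension. We also write the equation in terms of eigenfunctions without any compatibility condition on $\varphi$.
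\end{abstract}

\maketitle

\section{Introduction}

An optimization problem for the eigenvalues of an elliptic operator has a natural dynamic counterpart, in which the unknown moves in the direction of steepest descent. For domains and capacitary measures such evolutions were constructed by Bucur, Buttazzo and Stefanelli \cite{BBS}; see also \cite{Holle}. For Schr\"odinger potentials, whose stationary theory is developed in \cite{BGRV}, Mazzoleni and Savar\'e \cite{MS} were able to identify the limit equation. The present paper concerns the range of validity of their theorem.

\medskip\noindent\textbf{Potentials and integrability of eigenfunctions.}
Let $\E$ be a nonnegative closed form whose domain $\V$ is compactly embedded in $L^2(\sfD,\mm)$. Let $\lambda_j(V)$ be the eigenvalues of $\E(u,u)+\int Vu^2$, and set
\[
\FF(V)=\KK(V)+\varphi(\lambda_1(V),\dots,\lambda_J(V)).
\]
Here $\varphi$ is of class $C^1$, and $\KK$ is a semiconvex functional which confines $V$ to a class of potentials bounded from below. By \cite[Theorem 4.4]{MS}, the Minimizing Movement scheme for $\FF$ has strong limits, which satisfy
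\begin{equation}\label{eq:intro}
V'(t)\in-\partial_L^-\FF(V(t)),\qquad \FF(V(t))+\int_0^t|V'|^2\dd s=\FF(V_0).
\end{equation}
The main hypothesis of that theorem is the relative compactness of the eigenfunctions in $L^4$. The exponent is natural: the formal gradient of $\lambda_j$ is $u_j^2$, which lies in $L^2$ only if $u_j\in L^4$. The hypothesis holds for Dirichlet forms. For a form of order $2m$ in $\R^d$ the Sobolev embedding provides it only if $d\le4m$, and with measurable coefficients the $L^p$ theory beyond the Sobolev exponent breaks down in general \cite{Davies}. We know of no result for this flow that goes below $L^4$.

\medskip\noindent\textbf{Two sharp thresholds.}
Assume that $\V\hookrightarrow L^p$ and that sets of potentials with bounded $L^2$ norm and bounded $\KK$ are bounded in $L^q$, with $p,q\ge2$. For $\varphi\in C^{1,1}_{\rm loc}$ we obtain the following picture (Theorems \ref{thm:conv}, \ref{thm:EDI} and \ref{thm:sharp}).
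\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & strong convergence & Energy-Dissipation Identity\\ \hline
$\frac4p+\frac1q\le\frac32$ & yes & yes\\
$\frac4p+\frac1q>\frac32$, \ $\frac2p+\frac1q\le1$ & yes & can fail\\
$\frac2p+\frac1q>1$ & can fail & can fail
\end{tabular}
\end{center}
In the first row all the conclusions of \cite[Theorem 4.4]{MS} hold. The two critical lines meet at $(p,q)=(4,2)$, which is the case covered by \cite{MS}. For bounded potentials the critical exponents are $p=8/3$ for the identity and $p=2$ for convergence. The counterexamples show in particular that the $L^4$ hypothesis cannot simply be deleted.

We prove three further results.
\begin{enumerate}
\item For $\varphi\in C^1$, compactness of the eigenfunctions in $L^4$ can be replaced by boundedness in $L^4$, but not by mere membership.
\item Strong convergence needs no higher integrability if the eigenvalues are weakly continuous and bounded potentials are dense in a suitable sense. This covers both admissible classes of \cite[Sections 3.4, 3.5]{MS}, for every $m$ and $d$.
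\item For every $\varphi$ the limits solve $V'+\sum_i\mu_iu_i^2\in-\partial\KK(V)$ in a variational sense. The weights $\mu_i$ are averages of the $\partial_i\varphi$ over each multiple eigenvalue. In \cite{MS} a formula in terms of an orthonormal system of eigenfunctions is given for simple eigenvalues, or under a compatibility condition on $\varphi$.
\end{enumerate}
Two questions remain open. We do not know whether $\varphi\in C^1$ is enough in the first row of the table when $p<4$. Moreover, our counterexamples are abstract forms, so they do not decide sharpness among differential operators.

\medskip\noindent\textbf{Methods and related work.}
We replace the compensated compactness argument of \cite{MS} by a pseudomonotonicity property in the sense of Brezis \cite{Brezis68}. It survives when the forces $u_j^2$ are only in $L^1$. That a chain rule leads to \eqref{eq:intro} and to minimal selection is the principle of Rossi and Savar\'e \cite{RS}. The difficulty here is the chain rule itself, since our estimates only make $t\mapsto\lambda_j(V(t))$ H\"older continuous.

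We derive it from an infinite-dimensional version of the strong semismoothness of matrix eigenvalues, due to Sun and Sun \cite{SunSun}. For Lipschitz functions on $\R^n$, the link between semismoothness and chain rules is known; see \cite{DD,BLP}. Convex hulls of weighted squares of eigenfunctions are familiar from the Clarke calculus of eigenvalues \cite{Lewis,PT,Vin}. Our counterexamples borrow the idea of Assouad's embedding \cite{Assouad}, exact penalization \cite{Clarke}, and the interaction between time step and small scales studied in \cite{Braides}.

\medskip\noindent\textbf{Plan of the paper.}
Sections \ref{sec:setting} and \ref{sec:examples} contain the assumptions and some examples, and Section \ref{sec:main} states the results. We study the eigenvalues in Section \ref{sec:eigen} and the functional $\FF$ in Section \ref{sec:F}. Section \ref{sec:MM} proves the positive results and Section \ref{sec:sharp} constructs the counterexamples. The Appendix contains a lemma on Dini derivatives.

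\section{Notation and assumptions}\label{sec:setting}

Throughout, $(\sfD,\mm)$ is a finite measure space and $\Hi=L^2(\sfD,\mm)$ is separable, with norm $|\cdot|$ and scalar product $\la\cdot,\cdot\ra$. We write $\|\cdot\|_r$ for the $L^r$ norm. Integrals with no indicated measure are taken on $\sfD$ with respect to $\mm$. Assumptions 2.A--2.C are always in force.

\subsection*{2.A\ \ Forms and potentials}
The Hilbert space $\V$ is densely and compactly embedded in $\Hi$. The form $\E$ on $\V$ is symmetric, bilinear and nonnegative, and $\E(u)+|u|^2$ is equivalent to $\|u\|_\V^2$, where $\E(u):=\E(u,u)$.

The functional $\KK:\Hi\to(-\infty,+\infty]$ is lower semicontinuous, and $\KK_\theta:=\KK+\frac\theta2|\cdot|^2$ is convex for some $\theta\ge0$. Its domain $\K$ is nonempty, and there is a constant $V_{\min}$ such that $V\ge V_{\min}$ for all $V\in\K$. The sets
\[
\K[c]:=\{V\in\K:\ |V|\le c,\ \KK_\theta(V)\le c\}
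\]
are convex and weakly compact, and their union is $\K$.

\subsection*{2.B\ \ Eigenvalues}
For $V\in\K$ let $\E_V(u,v):=\E(u,v)+\int Vuv$ on $D(\E_V):=\{u\in\V:\int V_+u^2<\infty\}$. We fix $J\ge1$ and assume that $\dim D(\E_V)\ge J$. The eigenvalues $\lambda_1(V)\le\lambda_2(V)\le\dots$ of $\E_V$ are given by the min-max principle.

We denote by $\UU(V)$ the set of orthonormal systems $\uu=(u_1,\dots,u_J)$ in which $u_j$ is an eigenfunction for $\lambda_j(V)$. We denote by $\rU[c]$ the set of all components of elements of $\UU(V)$, as $V$ ranges over $\K[c]$.

\subsection*{2.C\ \ The functional}
Let $\lambda_{\min}$ be a lower bound for $\lambda_1$ on $\K$, and let $\varphi$ be of class $C^1$ on $\Lambda^J:=\{\lambda_{\min}\le\lambda_1\le\dots\le\lambda_J\}$. On $\K$ we set
\[
\HH(V):=\varphi(\lambda_1(V),\dots,\lambda_J(V)),\qquad \varphi_j(V):=\partial_j\varphi(\lambda_1(V),\dots,\lambda_J(V)),
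\]
and $\FF:=\KK+\HH$. Outside $\K$ we set $\FF=+\infty$. We assume that
\begin{equation}\label{eq:growth}
\HH(V)\ge-C(1+|V|)\qquad\text{on }\K.
\end{equation}
This holds if $\varphi$ is bounded below. It also holds if $\varphi\ge-C(1+(\lambda_J)_+)$ and $\dim(\V\cap L^4)\ge J$, as in \cite{MS}, because then $\lambda_J(V)\le C(1+|V|)$.

\subsection*{2.D\ \ Weak continuity}
The functions $\lambda_1,\dots,\lambda_J$ are weakly continuous on every $\K[c]$.

\subsection*{2.E\ \ Density of tame potentials}
Call $W\in\K$ \emph{tame} if, for every $c$, the map $u\mapsto\int Wu^2$ is finite and $\Hi$-continuous on $\rU[c]$. Tame potentials form a convex set, which contains $\K\cap L^\infty$. We assume that for every $V\in\K$ there are tame potentials $W_n$ and a constant $C$ such that
\begin{equation}\label{eq:dense}
W_n\to V\text{ in }\Hi,\qquad \KK(W_n)\to\KK(V),\qquad W_n\le C(1+V_+)\quad\mm\text{-a.e.}
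\end{equation}

\subsection*{2.F\ \ Integrability conditions}
For $p\in[2,\infty)$ and $q\in[2,\infty]$ we consider the property
\begin{equation}\label{eq:pq}\tag{$\mathrm P_{p,q}$}
\V\hookrightarrow L^p\text{ continuously, and every }\K[c]\text{ is bounded in }L^q.
\end{equation}
The chain rule will be proved under either of the following conditions.
\begin{itemize}
\item[(I)] Every $\rU[c]$ is bounded in $L^4$.
\item[(II)] \eqref{eq:pq} holds with $\frac4p+\frac1q\le\frac32$, and $\nabla\varphi$ is locally Lipschitz.
\end{itemize}

\section{Examples}\label{sec:examples}

The following criterion is proved in Section \ref{sec:eigen}.

\begin{proposition}\label{prop:criteria}
Assumptions 2.D and 2.E hold in each of the following cases:
\begin{enumerate}
\item[(a)] condition {\rm(I)} holds;
\item[(b)] \eqref{eq:pq} holds with $\frac2p+\frac1q\le1$, as it does under {\rm(II)};
\item[(c)] $\V\cap L^4$ is dense in $D(\E_V)$ for the form norm, for every $V\in\K$, and \eqref{eq:dense} can be achieved with $W_n\in\K\cap L^\infty$.
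\end{enumerate}
In cases {\rm(a)} and {\rm(b)} every element of $\K$ is tame.
\end{proposition}

The hypotheses of \cite[Theorem 4.4]{MS} imply 2.A--2.C and (I), so they fall under case (a).

\subsection{Forms of higher order}
Let $\sfD\subset\R^d$ be a bounded Lipschitz domain, let $\V$ be $H^m(\sfD)$ or $H_0^m(\sfD)$, and let $\E$ be any form as in 2.A. Its coefficients may be merely measurable.

By a theorem of Hedberg (see \cite[Section 3.4]{AH}), every $u\in H^m(\R^d)$ is the limit in $H^m(\R^d)$ of bounded functions $u_n$ with $u_n^2\le u^2$ a.e. We apply this to an extension of $u\in D(\E_V)$, using the extension by zero for $H_0^m$. By dominated convergence, the first condition in (c) holds for all $m$ and $d$.

Property \eqref{eq:pq} and the Sobolev embedding give the inequality in (II) when $d\le8m/(1+2/q)$. For bounded potentials this is the range $d\le8m$, whereas $\V\subset L^4$ requires $d\le4m$.

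\subsection{Admissible classes}
The second condition in (c) is trivial for classes of bounded potentials, such as the one in \cite[Section 3.4]{MS}. It also holds if $\KK$ is the indicator function of the class
\[
\K=\Big\{V\in\Hi:\ V\ge0,\ \int\Psi(V)\le\bar c\,\mm(\sfD)\Big\}
\]
from \cite{BGRV} and \cite[Section 3.5]{MS}. Here $\Psi\ge0$ is convex, lower semicontinuous and decreasing, and $\Psi(w)<\bar c$ for some constant $w\ge0$. Indeed $\int\Psi(V\wedge n)\to\int\Psi(V)$, so $W_n=(1-\eps_n)(V\wedge n)+\eps_nw$ belongs to $\K$ for a suitable sequence $\eps_n\to0$.

\section{Main results}\label{sec:main}

The Fr\'echet subdifferential $\partial_F^-\FF(V)$ at $V\in\K$ consists of all $\xi\in\Hi$ such that $\FF(W)\ge\FF(V)+\la\xi,W-V\ra-o(|W-V|)$ as $W\to V$. The limiting subdifferential $\partial_L^-\FF(V)$ consists of the weak limits of sequences $\xi_n\in\partial_F^-\FF(V_n)$ with $V_n\to V$ and $\FF(V_n)\to\FF(V)$.

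We need a third notion. For $V\in\K$ and $\uu\in\UU(V)$ set
\[
f_{V,\uu}:=\sum_{j=1}^J\varphi_j(V)u_j^2,\qquad \rG(V):=\operatorname{co}\{f_{V,\uu}:\uu\in\UU(V)\}.
\]
Thus $\rG(V)$ is a compact convex subset of a finite-dimensional subspace of $L^1$.

\begin{definition}
The \emph{spectral subdifferential} $\partial_S\FF(V)$ is the set of all $\xi\in\Hi$ for which there is $f\in\rG(V)$ such that
\begin{equation}\label{eq:VI}
\la\xi+\theta V,W-V\ra\le\KK_\theta(W)-\KK_\theta(V)+\int f\,(W-V)\qquad\text{for every tame }W.
\end{equation}
\end{definition}

Under (I) we have $f\in\Hi$, and \eqref{eq:VI} just says that $\xi-f\in\partial_F^-\KK(V)$.

Given $V_0\in\K$ and $\tau>0$, a \emph{discrete solution} is a sequence with $V^0_\tau=V_0$ in which $V^n_\tau$ minimizes
\[
\Phi(\tau,V^{n-1}_\tau;W):=\FF(W)+\frac1{2\tau}|W-V^{n-1}_\tau|^2 .
\]
Let $V_\tau$ be its piecewise affine interpolant at the times $n\tau$, and let $\bar V_\tau(t):=V^n_\tau$ for $t\in((n-1)\tau,n\tau]$. We denote by $\GMM(V_0,T)$ the set of curves $V$ such that $V_{\tau(k)}(t)\to V(t)$ strongly for all $t\in[0,T]$, along some sequence of discrete solutions with $\tau(k)\to0$.

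\begin{theorem}[Strong convergence]\label{thm:conv}
Assume 2.A--2.E and let $V_0\in\K$. Every sequence of discrete solutions with vanishing time steps has a subsequence which converges in $\Hi$ uniformly on $[0,T]$. In particular $\GMM(V_0,T)\ne\emptyset$. Every $V\in\GMM(V_0,T)$ belongs to $H^1(0,T;\Hi)$ and satisfies
\[
-V'(t)\in\partial_S\FF(V(t))\ \text{ for a.e. }t,\qquad \FF(V(t))+\frac12\int_0^t|V'|^2\dd s\le\FF(V_0)\ \text{ for all }t.
\]
\end{theorem}

\begin{theorem}[Energy-Dissipation Identity]\label{thm:EDI}
Assume 2.A--2.C and either {\rm(I)} or {\rm(II)}. Then Theorem \ref{thm:conv} applies, and every $V\in\GMM(V_0,T)$ satisfies
\begin{equation}\label{eq:EDI}
\FF(V(t))+\int_0^t|V'|^2\dd s=\FF(V_0)\qquad\text{for all }t\in[0,T].
\end{equation}
For a.e.\ $t$ the vector $-V'(t)$ belongs to $\partial_L^-\FF(V(t))$. It is the projection of the origin on the affine hull of this set, and hence its unique element of minimal norm. Along any sequence defining $V$,
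\[
V_{\tau(k)}'\to V'\text{ strongly in }L^2(0,T;\Hi),\qquad\FF(\bar V_{\tau(k)}(t))\to\FF(V(t))\text{ for all }t.
\]
\end{theorem}

The next statement involves the compatibility condition of \cite[Section 2.F]{MS}:
\begin{equation}\label{eq:compat}
\partial_J\varphi\ge0\text{ on }\Lambda^J,\qquad \partial_j\varphi\ge\partial_{j+1}\varphi\text{ at the points where }\lambda_j=\lambda_{j+1}.
\end{equation}

\begin{theorem}[The equation]\label{thm:equation}
Assume 2.A--2.E and let $V\in\GMM(V_0,T)$. Let $N=N(t)$ be the largest index with $\lambda_N(V(t))=\lambda_J(V(t))$, and put $\varphi_i:=0$ for $i>J$. For a.e.\ $t$ there are orthonormal eigenfunctions $u_1,\dots,u_N$ for $\lambda_1(V(t)),\dots,\lambda_N(V(t))$ and numbers $\mu_1,\dots,\mu_N$ with the following properties.
\begin{enumerate}
\item Inequality \eqref{eq:VI} holds at $V(t)$ with $\xi=-V'(t)$ and $f=\sum_i\mu_iu_i^2$.
\item On each maximal block of indices with the same eigenvalue, $(\mu_i)$ is a convex combination of permutations of $(\varphi_i(V(t)))$.
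\end{enumerate}
If \eqref{eq:compat} and one of {\rm(I)}, {\rm(II)} hold, one can take $\mu_i=\varphi_i(V(t))$.
\end{theorem}

\begin{remark}
Averaging is needed in general. Take $\E(u)=\int(u')^2$ on $\R/\mathbb Z$, let $\KK$ be the indicator function of $\{V\ge0\}$, and let $\HH=\lambda_3$ and $V_0\equiv1$. We have $\lambda_3\ge\frac12(\lambda_2+\lambda_3)$. Near a constant potential the right-hand side is smooth; at that potential it equals $\lambda_3$ and has gradient $1$. So for $T<1$ and small $\tau$ the scheme gives $V^n_\tau\equiv1-n\tau$. Hence $-V'=\frac12(u_2^2+u_3^2)\equiv1$, whereas $u_3^2$ is never constant.
\end{remark}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $p\in[2,\infty)$ and $q\in[2,\infty]$. In each of the two cases below there are data satisfying 2.A--2.D and \eqref{eq:pq}, with $\KK$ convex and $\HH$ a positive multiple of $\lambda_1$, and there is $V_0\in\K$, such that the stated conclusion holds.
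\begin{enumerate}
\item If $\frac4p+\frac1q>\frac32$: assumption 2.E holds, but every $V\in\GMM(V_0,1)$ satisfies
\[
0<\int_0^t|V'|^2\dd s\le\frac23\big(\FF(V_0)-\FF(V(t))\big)\qquad\text{for all }t\in(0,1].
\]
\item If $\frac2p+\frac1q>1$: $\GMM(V_0,T)$ is empty for every $T>0$.
\end{enumerate}
\end{theorem}

\section{Continuity and differentiability of the eigenvalues}\label{sec:eigen}

\subsection{Compactness of eigenfunctions}

\begin{lemma}\label{le:compact}
Let $V_n\weakto V$ in $\K[c]$. Then $\liminf_n\lambda_j(V_n)\ge\lambda_j(V)$ for $j\le J$. If 2.D holds, every sequence $\uu^n\in\UU(V_n)$ has a subsequence converging strongly in $\V^J$ to some $\uu\in\UU(V)$, and along it $\int V_n(u^n_j)^2\to\int Vu_j^2$. In particular, under 2.D the set $\rU[c]$ is compact in $\V$.
\end{lemma}

\begin{proof}
Let $v_n\weakto v$ in $\V$. Then $v_n^2\wedge M\to v^2\wedge M$ in $\Hi$ for every $M$. Testing $V_n-V_{\min}\ge0$ with these functions and letting $M\to\infty$, we obtain the second of the inequalities
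\begin{equation}\label{eq:lsc}
\liminf_n\E(v_n)\ge\E(v),\qquad\liminf_n\int V_nv_n^2\ge\int Vv^2 .
\end{equation}
If $\lambda_j(V_n)$ is bounded along a subsequence, so are $u^n_1,\dots,u^n_j$ in $\V$. Their weak limits along a further subsequence are orthonormal. Applying \eqref{eq:lsc} to their linear combinations and using the min-max principle gives the first claim.

Under 2.D, \eqref{eq:lsc} gives $\E_V(u_j)\le\lambda_j(V)$ for all $j\le J$. By induction on $j$, the orthonormality of $\uu$ forces equality, and $u_j$ is an eigenfunction for $\lambda_j(V)$. Thus $\E_{V_n}(u^n_j)\to\E_V(u_j)$. Both terms in \eqref{eq:lsc} must then converge, and the convergence of the first one gives strong convergence in $\V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
For 2.D it remains to prove upper semicontinuity. Let $V_n\weakto V$ in $\K[c]$. By the min-max principle, it suffices to find $j$-dimensional spaces on which $\E_{V_n}\to\E_V$ and on which the Rayleigh quotient of $\E_V$ is at most $\lambda_j(V)+\eps$.

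In cases (a) and (b) take the span of the first $j$ eigenfunctions of $\E_V$. Products of its elements lie in $L^2$ in case (a). In case (b) they lie in $L^{p/2}\subset L^{q'}$, and $V_n\to V$ weakly$^*$ in $L^q$. In case (c) approximate this span by a subspace of $\V\cap L^4$.

In case (a), if $u_n\to u$ in $\rU[c]$ then $u_n^2\weakto u^2$ in $\Hi$, so every $W\in\K$ is tame. In case (b) the map $u\mapsto\int Wu^2$ is continuous on $\V$, and the topologies of $\V$ and $\Hi$ agree on the compact set $\rU[c]$. So in both cases \eqref{eq:dense} holds with $W_n=V$. In case (c), 2.E holds because bounded potentials are tame. Finally, (II) gives $\frac2p+\frac1q\le\frac34+\frac1{2q}\le1$.
\end{proof}

\subsection{Derivatives in tame directions}

\begin{lemma}\label{le:direction}
Assume 2.D. Let $V\in\K$, let $W$ be tame and put $V_\eps:=V+\eps(W-V)$. There are $\eps_n\downarrow0$ and $\ww\in\UU(V)$ such that
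\[
\lim_n\frac{\HH(V_{\eps_n})-\HH(V)}{\eps_n}=\int f_{V,\ww}(W-V).
\]
If \eqref{eq:compat} holds, this limit is at most $\int f_{V,\uu}(W-V)$ for every $\uu\in\UU(V)$.
\end{lemma}

\begin{proof}
The segment from $V$ to $W$ lies in some $\K[c]$. By Lemma \ref{le:compact} there are $\eps_n\downarrow0$ and $\ww^n\in\UU(V_{\eps_n})$ converging to some $\ww\in\UU(V)$. Since $W$ is tame, both $w_j$ and $w_j^n$ lie in $D(\E_{V_{\eps_n}})=D(\E_V)\cap D(\E_W)$. Testing each eigenvalue equation with the other function gives
\[
\big(\lambda_j(V_{\eps_n})-\lambda_j(V)\big)\la w^n_j,w_j\ra=\eps_n\int(W-V)\,w^n_jw_j .
\]
The integrals $\int W_+(w_j^n)^2$ are bounded by tameness, and the integrals $\int V_+(w_j^n)^2$ are bounded because $\lambda_j(V_{\eps_n})$ is. Hence $w^n_j\weakto w_j$ in $L^2((1+V_++W_+)\mm)$, and
\[
\frac{\lambda_j(V_{\eps_n})-\lambda_j(V)}{\eps_n}\to\alpha_j:=\int(W-V)w_j^2 .
\]
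The first claim follows because $\varphi$ is $C^1$.

Now let $\uu\in\UU(V)$ and $\alpha_j':=\int(W-V)u_j^2$. Ky Fan's minimum principle for sums of eigenvalues gives
\begin{equation}\label{eq:KyFan}
\sum_{i\le j}\big(\lambda_i(Z)-\lambda_i(V)\big)\le\int(Z-V)\sum_{i\le j}u_i^2\qquad\text{for }Z\in\K,\ j\le J.
\end{equation}
Taking $Z=V_{\eps_n}$ we get $S_j:=\sum_{i\le j}(\alpha_i'-\alpha_i)\ge0$. If $\lambda_j(V)<\lambda_{j+1}(V)$, then $\sum_{i\le j}u_i^2=\sum_{i\le j}w_i^2$, so $S_j=0$. With $\varphi_{J+1}:=0$, summation by parts and \eqref{eq:compat} give
\[
\sum_j\varphi_j(V)(\alpha_j'-\alpha_j)=\sum_j\big(\varphi_j(V)-\varphi_{j+1}(V)\big)S_j\ge0.\qedhere
\]
\end{proof}

\subsection{A quadratic remainder estimate}
In the next lemma the eigenfunctions are those of $V$, while the constant depends only on $W$. This is what allows multiple eigenvalues.

\begin{lemma}\label{le:remainder}
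Assume {\rm(II)} and define $r$ by $\frac1r=1-\frac2p$. For every $c$ and every $W\in\K[c]$ there is a constant $C_W$ such that
\[
\Big|\HH(W)-\HH(V)-\int f\,(W-V)\Big|\le C_W\|W-V\|_r^2\qquad\text{for all }V\in\K[c],\ f\in\rG(V).
\]
\end{lemma}

\begin{proof}
Put $Z:=W-V$ and $\eps:=\|Z\|_r$, which is finite since $r\le q$. All the forms have domain $\V$, and $|\int Zvw|\le C\eps\|v\|_\V\|w\|_\V$. Since $\rU[c]$ is bounded in $\V$, the min-max principle shows that $d_j:=\lambda_j(W)-\lambda_j(V)$ satisfies $|d_j|\le C\eps$.

Fix $j\le J$ and $\uu\in\UU(V)$, and let $B(v,w):=\E_W(v,w)-\lambda_j(W)\la v,w\ra$. The equation for $u_j$ gives
\[
B(u_j,v)=\int Zu_jv-d_j\la u_j,v\ra,\qquad\text{so}\qquad|B(u_j,v)|\le C\eps\|v\|_\V\quad\text{for all }v\in\V.
\]
Let $z$ be the component of $u_j$ orthogonal to $\ker B$ in $\V$, so that $B(z,\cdot)=B(u_j,\cdot)$. The form $B$ depends only on $W$ and $j$, and it is a compact perturbation of a scalar product of $\V$. By the Fredholm alternative, $\|z\|_\V\le C_W\eps$. Therefore
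\[
\Big|\int Zu_j^2-d_j\Big|=|B(u_j,u_j)|=|B(z,z)|\le C_W\eps^2 .
\]
Since $\nabla\varphi$ is locally Lipschitz, $\HH(W)-\HH(V)=\sum_j\varphi_j(V)d_j+O(\eps^2)$. This proves the claim for $f=f_{V,\uu}$, and hence for convex combinations.
\end{proof}

\section{The spectral subdifferential and the chain rule}\label{sec:F}

In this section we assume 2.A--2.E. By \eqref{eq:growth}, and since $\KK_\theta$ has an affine minorant, every set $\{|V|\le a,\ \FF(V)\le a\}$ is contained in some $\K[c]$. For tame $W$ put
\[
h_W(V):=\KK_\theta(W)-\KK_\theta(V)+\max_{\uu\in\UU(V)}\int f_{V,\uu}(W-V).
\]
By Lemma \ref{le:compact} and tameness, $h_W$ is weakly upper semicontinuous on every $\K[c]$. In particular it is bounded above there.

\begin{lemma}\label{le:sub}
Let $V\in\K[c]$.
\begin{enumerate}
\item $\xi\in\partial_S\FF(V)$ if and only if $\la\xi+\theta V,W-V\ra\le h_W(V)$ for every tame $W$.
\item If $V_n\to V$ in $\K[c]$, $\xi_n\in\partial_S\FF(V_n)$ and $\xi_n\weakto\xi$, then $\xi\in\partial_S\FF(V)$.
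\item $\partial_F^-\FF(V)\subset\partial_L^-\FF(V)\subset\partial_S\FF(V)$. If \eqref{eq:compat} holds and $\xi\in\partial_L^-\FF(V)$, then \eqref{eq:VI} holds with $f=f_{V,\uu}$ for some $\uu\in\UU(V)$.
\item If $V_n\weakto V$ in $\K[c]$, $\xi_n\in\partial_S\FF(V_n)$ and $\zeta_n:=\xi_n+\theta V_n$, then
\[
\frac{\la\zeta_n,V-V_n\ra_+}{1+|\zeta_n|}\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference between the right and the left side of \eqref{eq:VI} is affine and continuous in $f$ on the compact convex set $\rG(V)$. It is convex in $W$ on the convex set of tame potentials. By the minimax theorem \cite{Fan}, $\inf_W\max_f=\max_f\inf_W$, which is the claim.

(2) This follows from (1) and the upper semicontinuity of $h_W$.

(3) Let $\xi\in\partial_F^-\FF(V)$ and let $W$ be tame. By convexity,
\[
\KK(V_\eps)-\KK(V)\le\eps\big(\KK_\theta(W)-\KK_\theta(V)-\theta\la V,W-V\ra\big).
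\]
Lemma \ref{le:direction} then gives the inequality in (1). Under \eqref{eq:compat} it gives \eqref{eq:VI} with $f=f_{V,\uu}$ for every $\uu\in\UU(V)$.

A sequence $V_n$ defining an element of $\partial_L^-\FF(V)$ lies in some $\K[c']$, so the last inclusion follows from (2). Under \eqref{eq:compat}, choose $\uu^n\in\UU(V_n)$, extract a convergent subsequence by Lemma \ref{le:compact}, and pass to the limit in \eqref{eq:VI}.

(4) For tame $W$, part (1) gives $\la\zeta_n,V-V_n\ra\le h_W(V_n)+|\zeta_n|\,|W-V|$. So the upper limit of the quotient is at most $h_W(V)_++|W-V|$. Now let $W$ run through a sequence as in \eqref{eq:dense}. By dominated convergence, $\int(W-V)uv\to0$ for all $u,v\in D(\E_V)$. Since $\UU(V)$ lies in a finite-dimensional space, $h_W(V)\to0$.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
Assume {\rm(I)} or {\rm(II)}. Let $V\in H^1(0,T;\Hi)$ take values in $\K[c]$, and let $\xi\in L^2(0,T;\Hi)$ satisfy $\xi(t)\in\partial_S\FF(V(t))$ a.e. Then $E:=\FF\circ V$ is absolutely continuous on $[0,T]$, and for a.e.\ $t$
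\begin{equation}\label{eq:chain}
E'(t)=\la\eta,V'(t)\ra\qquad\text{for every }\eta\in\partial_S\FF(V(t)).
\end{equation}
\end{proposition}

\begin{proof}[Proof under {\rm(I)}]
Here the argument of \cite[Proposition 6.4]{MS} applies. By \eqref{eq:KyFan}, the sums $\lambda_1+\dots+\lambda_j$ are Lipschitz on $\K[c]$, so $\HH\circ V$ is absolutely continuous. Let $t\in(0,T)$ be a point where $V$ and all the $\lambda_j\circ V$ are differentiable. Using \eqref{eq:KyFan} with $Z=V(s)$ for $s$ on both sides of $t$, we get $(\lambda_j\circ V)'(t)=\la u_j^2,V'(t)\ra$ for all $\uu\in\UU(V(t))$. Thus $(\HH\circ V)'(t)=\la f,V'(t)\ra$ for all $f\in\rG(V(t))$.

The sets $\rG(V(t))$ are uniformly bounded in $\Hi$. Hence the minimal selection of $\partial\KK_\theta(V(t))$ belongs to $L^2(0,T;\Hi)$. By \cite[Lemme 3.3]{Brezis73}, $\KK_\theta\circ V$ is absolutely continuous, and for a.e.\ $t$ its derivative is $\la\zeta,V'(t)\ra$ for all $\zeta\in\partial\KK_\theta(V(t))$. Adding the two formulas gives \eqref{eq:chain}.
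\end{proof}

\begin{proof}[Proof under {\rm(II)}]
If $p\ge4$ then (I) holds, so let $p<4$. Then $r>2$, where $r$ is as in Lemma \ref{le:remainder}. All potentials are tame, so that lemma and \eqref{eq:VI} give finite constants $C_t$ such that
\begin{equation}\label{eq:key}
E(t)-E(s)\ge\la\eta,V(t)-V(s)\ra-C_t\|V(t)-V(s)\|_r^2
\end{equation}
for all $s,t\in[0,T]$ and all $\eta\in\partial_S\FF(V(s))$. We have no control on the size of $C_t$ as a function of $t$.

\smallskip\noindent\textbf{Step 1: interpolation.}
The inequality in (II) means that $\frac1r\ge\frac14+\frac1{2q}$. Hence $\|Z\|_r^2\le C|Z|\,\|Z\|_q$, and in particular
\begin{equation}\label{eq:bigO}
\|V(s)-V(t)\|_r^2\le C|V(s)-V(t)| .
\end{equation}
We claim that if $V$ is differentiable at $t$, then
\begin{equation}\label{eq:littleo}
\|V(s)-V(t)\|_r^2=o(|s-t|)\qquad\text{as }s\to t.
\end{equation}
Write $Z_s:=V(s)-V(t)=Z_s^\flat+Z_s^\sharp$, where $Z_s^\sharp$ is the restriction of $Z_s$ to $\{Z_s^2>\delta^2\}$. Then $\|Z_s^\flat\|_r^2\le C\delta|Z_s|\le C\delta|s-t|$ for $s$ close to $t$. Moreover $\|Z^\sharp_s\|_r^2\le C|Z_s^\sharp|=o(|s-t|)$, because $Z_s/(s-t)$ converges in $\Hi$ and $\mm\{Z_s^2>\delta^2\}\to0$. Since $\delta$ is arbitrary, \eqref{eq:littleo} follows.

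\smallskip\noindent\textbf{Step 2: absolute continuity.}
Let $A$ be the set of times $s$ with $\xi(s)\in\partial_S\FF(V(s))$. Fix any $t<T$ and put $m(s):=\frac1{s-t}\int_t^s|\xi|$.

There are points $s\in A$, arbitrarily close to $t$ on the right, with $|\xi(s)|\le1+m(s)$. Otherwise $m'(s)=(|\xi(s)|-m(s))/(s-t)>1/(s-t)$ for a.e.\ $s$ near $t$. This would force $m(s)\to-\infty$ as $s\downarrow t$, whereas $m\ge0$. At such points, \eqref{eq:key}, \eqref{eq:bigO} and the Cauchy--Schwarz inequality give
\[
E(s)-E(t)\le\big(1+m(s)+CC_t\big)\int_t^s|V'|\le C_t'\int_t^s\rho,\qquad\rho:=1+|\xi|^2+|V'|^2 .
\]
Suppose in addition that $t$ is a Lebesgue point of $\xi$ and that $V$ is differentiable at $t$. Choose $s_n\downarrow t$ in $A$ with $\xi(s_n)\to\xi(t)$. Then \eqref{eq:key} and \eqref{eq:littleo} give
\[
\liminf_{s\downarrow t}\frac{E(s)-E(t)}{s-t}\le\la\xi(t),V'(t)\ra .
\]
The function $E$ is finite and lower semicontinuous, so Lemma \ref{le:Dini} yields $E(b)-E(a)\le\int_a^b\la\xi,V'\ra$ for $a<b$. The same argument for the curve $t\mapsto V(T-t)$ gives the opposite inequality. Thus $E$ is absolutely continuous.

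\smallskip\noindent\textbf{Step 3: arbitrary subgradients.}
The sets $T_n:=\{s:C_s\le n\}$ cover $[0,T]$. All but countably many points of $T_n$ are accumulation points of $T_n$ from both sides. Let $t$ be such a point at which $E$ and $V$ are differentiable, and let $\eta\in\partial_S\FF(V(t))$. Exchanging $s$ and $t$ in \eqref{eq:key} and using \eqref{eq:littleo}, we get
\[
E(s)-E(t)\ge\la\eta,V(s)-V(t)\ra-o(|s-t|)\qquad\text{as }s\to t\text{ in }T_n .
\]
Dividing by $s-t$, for both signs of $s-t$, proves \eqref{eq:chain}.
\end{proof}

\section{The Minimizing Movement scheme and proof of the positive results}\label{sec:MM}

\subsection{A priori estimates}
Under 2.A--2.D the functional $\FF$ is lower semicontinuous. If $\tau\theta<1$, the sublevels of $\Phi(\tau,V;\cdot)$ are contained in sets $\K[c]$, on which $\Phi(\tau,V;\cdot)$ is weakly lower semicontinuous. Hence minimizers exist.

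For $t=(n-1)\tau+\delta$ with $\delta\in(0,\tau]$, let $\tilde V_\tau(t)$ be a minimizer of $\Phi(\delta,V_\tau^{n-1};\cdot)$. Let $G_\tau(t)$ be the supremum of $|W-V^{n-1}_\tau|/\delta$ over all such minimizers $W$. By De Giorgi's estimates \cite[Theorem 3.1.4 and Lemma 3.2.2]{AGS}, for small $\tau$ we have
\begin{equation}\label{eq:DG}
\FF(V^n_\tau)+\frac12\int_0^{n\tau}\big(|V_\tau'|^2+G_\tau^2\big)\dd t=\FF(V_0),
\end{equation}
and there is a constant $C$ independent of $\tau$ such that, on $[0,T]$,
\begin{equation}\label{eq:apriori}
\|V_\tau'\|_{L^2(0,T;\Hi)}\le C,\qquad|\bar V_\tau-V_\tau|+|\tilde V_\tau-V_\tau|\le C\sqrt\tau .
\end{equation}
Since $\FF(\bar V_\tau)$ and $\FF(\tilde V_\tau)$ do not exceed $\FF(V_0)$, all three interpolants take values in a fixed $\K[c]$. By minimality, $-V_\tau'(t)\in\partial_F^-\FF(\bar V_\tau(t))$ for a.e.\ $t$, and $\partial_F^-\FF(\tilde V_\tau(t))$ contains an element of norm at most $G_\tau(t)$.

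Below we write $V_k,\bar V_k,\tilde V_k,G_k$ for the objects associated with $\tau(k)\to0$.

\subsection{Proof of Theorem \ref{thm:conv}}
By \eqref{eq:apriori}, along a subsequence there is $V\in H^1(0,T;\Hi)$ with values in $\K[c]$ such that $V_k'\weakto V'$ in $L^2(0,T;\Hi)$ and $\bar V_k(t)\weakto V(t)$ for all $t$. If $V\in\GMM(V_0,T)$, this holds along the whole sequence defining $V$.

\smallskip\noindent\textbf{Step 1: strong convergence.}
Let $\zeta_k:=-V_k'+\theta\bar V_k$ and $\omega_k:=\la\zeta_k,V-\bar V_k\ra_+/(1+|\zeta_k|)$. We have $\omega_k\le2c$, and $\omega_k\to0$ a.e.\ by Lemma \ref{le:sub}(3),(4). Hence $\omega_k\to0$ in $L^2(0,T)$. As $\zeta_k$ is bounded in $L^2(0,T;\Hi)$, it follows that $\la\zeta_k,V-\bar V_k\ra_+\to0$ in $L^1(0,T)$. Now
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}|V_k-V|^2={}&\theta|\bar V_k-V|^2+\la\zeta_k,V-\bar V_k\ra\\
&+\la\theta V-V',\bar V_k-V\ra+\la V_k'-V',V_k-\bar V_k\ra .
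\end{align*}
The last two terms tend to $0$ in $L^1(0,T)$, by dominated convergence and by \eqref{eq:apriori} respectively. The first is at most $2\theta|V_k-V|^2+C\tau(k)$. Since $V_k(0)=V(0)$, Gronwall's lemma gives $V_k\to V$ uniformly in $\Hi$.

\smallskip\noindent\textbf{Step 2: the limit equation.}
Let $W$ be tame. We integrate the inequality $\la\zeta_k,W-\bar V_k\ra\le h_W(\bar V_k)$ over $(t,t+\eps)$. By Step 1, Fatou's lemma and the upper semicontinuity of $h_W$,
\[
\int_t^{t+\eps}\la-V'+\theta V,W-V\ra\dd s\le\eps\sup_{s\in[t,t+\eps]}h_W(V(s)).
\]
Divide by $\eps$ and let $\eps\downarrow0$ at a Lebesgue point $t$ of $V'$. The set of these points does not depend on $W$, so Lemma \ref{le:sub}(1) gives $-V'(t)\in\partial_S\FF(V(t))$. The energy inequality follows from \eqref{eq:DG} by lower semicontinuity.\qed

\subsection{Proof of Theorem \ref{thm:EDI}}
By Proposition \ref{prop:criteria}, Theorem \ref{thm:conv} applies. Proposition \ref{prop:chain} with $\xi=-V'$ gives \eqref{eq:EDI}. It also shows that, for a.e.\ $t$,
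\begin{equation}\label{eq:affine}
\la\eta,V'(t)\ra=-|V'(t)|^2\qquad\text{for all }\eta\in\partial_S\FF(V(t)).
\end{equation}
In particular every such $\eta$ has norm at least $|V'(t)|$. Since $\tilde V_k(t)\to V(t)$ in $\K[c]$, Lemma \ref{le:sub}(2),(3) implies that $\liminf_kG_k(t)\ge|V'(t)|$ a.e.

For every $t$, \eqref{eq:DG} gives
\[
\FF(\bar V_k(t))+\frac12\int_0^t|V_k'|^2\dd s+\frac12\int_0^tG_k^2\dd s\le\FF(V_0).
\]
The lower limits of the three terms are at least $\FF(V(t))$, $\frac12\int_0^t|V'|^2$ and $\frac12\int_0^t|V'|^2$. By \eqref{eq:EDI} these bounds add up to $\FF(V_0)$, so each term converges to its bound. This proves the convergence of the energies and the strong convergence of $V_k'$.

Along a subsequence, $V_k'(t)\to V'(t)$ for a.e.\ $t$. Since $-V'_k(t)\in\partial_F^-\FF(\bar V_k(t))$, we conclude that $-V'(t)\in\partial_L^-\FF(V(t))$. By \eqref{eq:affine} and Lemma \ref{le:sub}(3), $V'(t)$ is orthogonal to all differences of elements of $\partial_L^-\FF(V(t))$. This is the projection property.\qed

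\subsection{Proof of Theorem \ref{thm:equation}}
By Theorem \ref{thm:conv}, for a.e.\ $t$ inequality \eqref{eq:VI} holds with $\xi=-V'(t)$ and some $f\in\rG(V(t))$. Fix an eigenspace, with an orthonormal basis $(e_a)$. Its contribution to any $f_{V(t),\uu}$ has the form $\sum_{a,b}Q_{ab}e_ae_b$, where $Q$ is a symmetric matrix whose eigenvalues are the $\varphi_i(V(t))$ of that block. Its contribution to $f$ is given by a convex combination $\bar Q$ of such matrices.

Choose the basis so that $\bar Q$ is diagonal, and call its diagonal entries $\mu_i$. By Schur's theorem, the diagonal of each $Q$ is a convex combination of permutations of its eigenvalues, so the same holds for $(\mu_i)$. The last assertion follows from Theorem \ref{thm:EDI} and Lemma \ref{le:sub}(3).\qed

\section{Optimality of the exponents}\label{sec:sharp}

\subsection{A family of forms and functionals}
Let $I$ be a countable set and $\sfD=\{o\}\cup I$, with $\mm(\{o\})=1$ and summable masses $m_i>0$ for $i\in I$. Let $a_i\ge4$ with $a_i\to\infty$, and let $b_i>0$ with $\sum_ib_i\le1$. Writing $\hat u_i:=\sqrt{m_i}\,u(i)$, we define
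\[
\|u\|_\V^2:=u(o)^2+\sum_ia_i\hat u_i^2,\qquad\E(u):=\sum_i\big(\sqrt{a_i}\,\hat u_i-\sqrt{b_i}\,u(o)\big)^2 .
\]
The requirements of 2.A on $\V$ and $\E$ are met. Since $\ell^2\subset\ell^p$, we have $\V\hookrightarrow L^p$ whenever $m_i^{2/p-1}\le Ca_i$.

Let $V\ge0$ with $V(o)=0$, let $\lambda\in[0,1]$, and put $X_i:=a_i+V(i)-\lambda$. Completing the squares gives
\begin{gather*}
\E_V(u)-\lambda|u|^2=\sum_iX_i\Big(\hat u_i-\frac{\sqrt{a_ib_i}}{X_i}u(o)\Big)^2+\Theta(V,\lambda)\,u(o)^2,\\
\Theta(V,\lambda):=\sum_ib_i\Big(1-\frac{a_i}{X_i}\Big)-\lambda .
\end{gather*}
We have $\Theta(V,0)\ge0>\Theta(V,1)$ and $-2\le\partial_\lambda\Theta\le-1$. Hence $\lambda_1(V)$ is the unique zero of $\Theta(V,\cdot)$ in $[0,1)$. In particular $\lambda_1$ is continuous under pointwise convergence of $V$, and so under weak convergence.

Now let $S$ be a compact metric space, $g:S\to\R$ continuous, and $M>0$. Let $\gamma:S\to\Hi$ be weakly continuous, with values in the nonnegative potentials vanishing at $o$. We set $\HH:=M\lambda_1$ and
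\[
\KK(V):=\min\Big\{\int_S(g-M\lambda_1\circ\gamma)\dd\pi:\ \pi\text{ a probability on }S,\ \int_S\gamma\dd\pi=V\Big\},
\]
with $\min\emptyset=+\infty$. This functional is convex. It is lower semicontinuous because the probabilities on $S$ form a compact set. Thus 2.A--2.D hold with $J=1$ and $\theta=0$, and $\K$ is bounded in $L^q$ if $\gamma(S)$ is. Choosing Dirac masses shows that $\FF\circ\gamma\le g$.

Given $V\in\K$, let $\pi$ be optimal and put $\bar\lambda:=\int_S\lambda_1\circ\gamma\dd\pi$. Set
\[
X_i(x):=a_i+\gamma(x)(i)-\lambda_1(\gamma(x)),\qquad\bar X_i:=\int_SX_i\dd\pi .
\]
Subtracting the integral of $\Theta(\gamma(x),\lambda_1(\gamma(x)))=0$ from $\Theta(V,\bar\lambda)$, we find $\Theta(V,\bar\lambda)=\sum_ib_iD_i$, where
\begin{equation}\label{eq:Di}
D_i:=a_i\Big(\int_S\frac{\mathrm d\pi}{X_i}-\frac1{\bar X_i}\Big)=a_i\int_S\frac{(X_i-\bar X_i)^2}{X_i\bar X_i^2}\dd\pi\ge0 .
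\end{equation}
Since $\partial_\lambda\Theta\ge-2$, we have $\lambda_1(V)-\bar\lambda\ge\frac12\Theta(V,\bar\lambda)$. Therefore
\begin{equation}\label{eq:Jensen}
\FF(V)\ge\int_Sg\dd\pi+\frac M2\sum_ib_iD_i .
\end{equation}

\subsection{Failure of the Energy-Dissipation Identity}
We prove Theorem \ref{thm:sharp}(1). The concavity of $\lambda_1$ will confine the scheme to a family of helices accumulating on a segment. The discrete solutions follow a helix, and so dissipate more than their limit.

Since $\frac4p+\frac1q>\frac32$ and $q\ge2$, we can choose $\beta$ and $\kappa$ with
\[
\beta>1-\tfrac2p,\qquad2\beta-\tfrac12<\kappa<\min\{\beta,\tfrac1q\}.
\]
Then $4(\beta-\kappa)<1-2\kappa$, so there is $\sigma>0$ with $\sigma(1-2\kappa)>2$ and $2\sigma(\beta-\kappa)<1$. For $i=(n,l,j)$ with $n\ge0$ and $l,j\in\{1,2,3\}$, let
\[
m_i=m_n:=c_02^{-\sigma n},\qquad a_i:=4\cdot2^{\beta\sigma n},\qquad b_i:=\frac1{18(n+1)^2},\qquad A_n:=2^{\kappa\sigma n}.
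\]
The constant $c_0$ is fixed by the condition $\frac32\sum_nm_nA_n^24^n=1$.

Let $S\subset\R^3$ be the union of the segment $[0,1]\times\{(0,0)\}$, which we call level $\varrho=0$, and the helices
\[
\big\{(s,\varrho\cos(s/\varrho),\varrho\sin(s/\varrho)):s\in[0,1]\big\},\qquad\varrho\in\{2^{-k}:k\ge1\}.
\]
We define
\[
g:=-s-100\varrho,\qquad\gamma(x)(n,l,j):=A_n\big(1+\cos(2^nx_l+2\pi j/3)\big),\qquad V_0:=\gamma(0).
\]
Then \eqref{eq:pq} holds. Every $W\in\K$ satisfies $W(i)\le2A_n\le a_i$, so $u\mapsto\int Wu^2$ is continuous on $\V$. By Lemma \ref{le:compact} all potentials are tame, and 2.E holds. Moreover
\[
|\gamma(x)-\gamma(y)|^2=6\sum_{n,l}m_nA_n^2\sin^2\big(2^{n-1}(x_l-y_l)\big).
\]
Since $|x_l-y_l|\le1$ on $S$, it follows that $c|x-y|\le|\gamma(x)-\gamma(y)|\le|x-y|$ on $S$. The ratio $|\gamma(x)-\gamma(y)|/|x-y|$ tends to $1$ uniformly as $|x-y|\to0$. Let $L>0$ satisfy $|g(x)-g(y)|\le L|\gamma(x)-\gamma(y)|$ on $S$.

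\smallskip\noindent\textbf{Step 1: exact penalization.}
As $X_i\le2a_i$, formula \eqref{eq:Di} gives
\[
D_i\ge\frac1{16a_i^2}\iint\big(X_i(x)-X_i(y)\big)^2\dd\pi(x)\dd\pi(y).
\]
For fixed $n$ and $l$, the three increments $\gamma(x)(i)-\gamma(y)(i)$ add up to zero. So dropping the common term $\lambda_1(\gamma(x))-\lambda_1(\gamma(y))$ can only decrease the sum of the squares over $j$. Hence
\[
\sum_ib_iD_i\ge c\iint\sum_{n,l}\frac{2^{-2\sigma(\beta-\kappa)n}}{(n+1)^2}\sin^2\big(2^{n-1}(x_l-y_l)\big)\dd\pi\dd\pi\ge c'\iint|x-y|\dd\pi\dd\pi .
\]
For the last inequality, keep only the index $l$ with the largest increment and the index $n$ with $2^n|x_l-y_l|\in(\frac12,1]$, and use $2\sigma(\beta-\kappa)<1$. The last double integral is at least $\int_S|\gamma(x)-V|\dd\pi$.

We now fix $M:=8L/c'$. By \eqref{eq:Jensen}, for every $V\in\K$ there is $x\in S$ such that
\begin{equation}\label{eq:penal}
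\FF(V)\ge g(x)+4L|\gamma(x)-V| .
\end{equation}
In particular $\FF\circ\gamma=g$.

\smallskip\noindent\textbf{Step 2: the scheme stays in $\gamma(S)$.}
Let $V$ minimize $\Phi(\tau,\gamma(y);\cdot)$ and take $x$ as in \eqref{eq:penal}. Put $e:=|\gamma(x)-V|$ and $\Delta:=|V-\gamma(y)|$. Comparison with $\gamma(y)$ gives $4Le+\Delta^2/2\tau\le L(e+\Delta)$, so $e\le\Delta\le2L\tau$. Comparison with $\gamma(x)$ then gives
\[
4Le\le\frac{(\Delta+e)^2-\Delta^2}{2\tau}\le3Le,
\]
so $e=0$. Thus $V^n_\tau=\gamma(x^n)$ with $x^n\in S$ and $|x^n-x^{n-1}|\le C\tau$. For small $\tau$ we therefore have
\begin{equation}\label{eq:iso}
|V_\tau^n-V_\tau^{n-1}|^2\ge0.96\,|x^n-x^{n-1}|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: the level.}
Let $s_n,\varrho_n$ be the parameters of $x^n$, and put $h:=s_n-s_{n-1}$. Comparison with $x^{n-1}$ gives
\begin{equation}\label{eq:stay}
\frac{h^2}{4\tau}\le h+100(\varrho_n-\varrho_{n-1}),\qquad\text{hence}\qquad\varrho_n-\varrho_{n-1}\ge-\frac\tau{100}.
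\end{equation}
At the first step, the competitor $(0,\varrho,0)$ with dyadic $\varrho\in[50\tau,100\tau]$ gives $\Phi\le-2500\tau$. The minimum is at least $-\tau-100\varrho_1$, so $\varrho_1\ge24\tau$.

Levels are dyadic, so \eqref{eq:stay} shows by induction that $\varrho_n$ is nondecreasing. Whenever it increases, $\varrho_n\le2(\varrho_n-\varrho_{n-1})\le2C\tau$. Hence $24\tau\le\varrho_n\le2C\tau$ for all $n\ge1$, and the number of changes of level is bounded independently of $\tau$.

\smallskip\noindent\textbf{Step 4: the speed.}
Suppose that $\varrho_n=\varrho_{n-1}=\varrho$ and $s_{n-1}\le\frac34$. By \eqref{eq:stay} we have $0\le h\le4\tau\le\varrho/6$, so
\[
|x^n-x^{n-1}|^2=h^2+4\varrho^2\sin^2(h/2\varrho)\ge1.99\,h^2 .
\]
We compare with the point of the same helix with parameter $s_{n-1}+\tau/2$. By \eqref{eq:iso} we obtain $-h+0.95\,h^2/\tau\le-\tau/4$, which forces $\tau/3\le h\le2\tau/3$. By induction and Step 3, $s_n\le\frac23n\tau+C'\tau\le\frac34$ for all $n\le\lceil1/\tau\rceil$ when $\tau$ is small.

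Consequently every $V\in\GMM(V_0,1)$ has the form $V(t)=\gamma(s(t),0,0)$, with $s$ Lipschitz, $s(0)=0$ and $\frac13\le s'\le\frac23$. Then $\FF(V_0)-\FF(V(t))=s(t)$, while
\[
0<\int_0^t|V'|^2\le\int_0^t(s')^2\le\frac23s(t).
\]
This proves Theorem \ref{thm:sharp}(1).\qed

\subsection{Failure of strong convergence}
We prove Theorem \ref{thm:sharp}(2). Now the time step will select a direction of motion, and these directions converge weakly but not strongly.

Choose $\beta$ and $\kappa$ with $1-\frac2p<\beta<\kappa<\frac1q$. Let $I=\{k\ge k_*\}$ and $d_k:=2^{-k}$. Define $m_k$ by $m_k^{1-2\kappa}=d_k^2$, and set
\[
a_k:=m_k^{-\beta},\qquad A_k:=m_k^{-\kappa},\qquad b_k:=k^{-2},\qquad\delta_k:=a_k/A_k .
\]
Since $\delta_k$ decays geometrically, we can fix $k_*\ge2$ so large that, for all $k\in I$,
\begin{equation}\label{eq:kstar}
a_k\ge4,\qquad\frac{b_k}{32\delta_k}\ge2000,\qquad\frac{b_k}{32}\ge40d_k .
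\end{equation}
We add to $\sfD$ a disjoint copy of $(0,1)$ with Lebesgue measure, carrying the form $\int_0^1((u')^2+u^2)$ on $H^1(0,1)$. For nonnegative potentials the spectrum of this part lies in $[1,\infty)$. So $\lambda_1$ is unchanged and \eqref{eq:Jensen} remains valid.

Let $r_k$ be the Rademacher functions, and put $r_\infty:=0$ and $d_\infty:=0$. On $S:=[0,1]\times(I\cup\{\infty\})$ define
\[
\gamma(s,k):=s(1+r_k)\ \text{ on }(0,1),\qquad\gamma(s,k)(i):=A_i\mathbf 1_{i\ne k}\ \text{ for }i\in I .
\]
Take $g(s,k):=-s-10d_k$, $M:=1$ and $V_0:=\gamma(0,\infty)$. The map $\gamma$ is weakly continuous, and \eqref{eq:pq} holds.

For $V=\int_S\gamma\dd\pi$ put
\[
x:=\int_Ss\dd\pi,\qquad\pi_k:=\pi([0,1]\times\{k\}),\qquad\nu_k:=1-\pi_k,\qquad z_k:=\int_{[0,1]\times\{k\}}s\dd\pi .
\]
For $k\in I$ these numbers depend only on $V$. For two elements of $\K$ we have
\begin{equation}\label{eq:dist}
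|V-\tilde V|^2=(x-\tilde x)^2+\sum_{k\in I}(z_k-\tilde z_k)^2+\sum_{k\in I}d_k^2(\pi_k-\tilde\pi_k)^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1: a lower bound for $\FF$.}
Let $0<\pi_k<1$. The means $X^0$ and $X^1$ of $X_k$ on $[0,1]\times\{k\}$ and on its complement satisfy $X^0\le a_k$, $X^1\le2A_k$ and $X^1-X^0\ge A_k/2$. Also $\bar X_k\le a_k+\nu_kA_k$. Jensen's inequality on each of the two sets gives
\[
D_k\ge a_k\frac{\pi_k\nu_k(X^1-X^0)^2}{X^0X^1\bar X_k}\ge\frac{\pi_k\nu_k}{8(\delta_k+\nu_k)},
\]
and the final bound is trivial if $\pi_k\in\{0,1\}$. By \eqref{eq:Jensen} and \eqref{eq:kstar},
\[
\FF(V)\ge-x+\sum_{k\in I}\pi_k\big(-10d_k+\min\{2000\nu_k,40d_k\}\big).
\]
In particular $\FF\circ\gamma=g$. The terms with $\pi_k\le\frac12$ are nonnegative. Hence, if $\FF(V)<-x$, there is $k\in I$ such that
\begin{equation}\label{eq:well}
\pi_k>\tfrac12,\qquad\nu_k\le d_k/200,\qquad\FF(V)\ge-x-10d_k+1000\nu_k .
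\end{equation}

\smallskip\noindent\textbf{Step 2: the discrete solutions.}
We claim that, for small $\tau$ and all $n\ge1$,
\[
V^n_\tau=\gamma(s_n,k_n)\quad\text{with}\quad2\tau\le d_{k_n}\le84\tau .
\]
We argue by induction, starting from $(s_0,k_0)=(0,\infty)$. Put $V:=V^n_\tau$ and $\Delta:=|V-V^{n-1}_\tau|$. By \eqref{eq:dist},
\[
-x+\Delta^2/2\tau\ge-s_{n-1}-\tau/2 .
\]
For $n=1$ we compare $V$ with $\gamma(0,k)$, where $d_k\in[5\tau,10\tau]$, and obtain $\FF(V)+x\le-25\tau+\tau/2$. For $n\ge2$ we compare with $V^{n-1}_\tau$ and obtain $\FF(V)+x\le-10d_{k_{n-1}}+\tau/2$. In both cases $\FF(V)<-x$, so \eqref{eq:well} holds for some $k$. These bounds give $d_k\ge2\tau$ if $n=1$. If $n\ge2$ they give $d_k\ge d_{k_{n-1}}$, because the levels are dyadic.

If $k\ne k_{n-1}$, then $\Delta\ge d_k/2$ by \eqref{eq:dist}. So in all cases
\[
\frac{\Delta^2}{2\tau}\le\FF(V^{n-1}_\tau)-\FF(V)\le\Delta+10(d_k-d_{k_{n-1}})\le21\Delta .
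\]
Thus $\Delta\le42\tau$, $d_k\le84\tau$ and $\nu_k\le\tau$. By \eqref{eq:dist} we have $|\gamma(x,k)-V|\le2\nu_k$. Comparison with $\gamma(x,k)$ and \eqref{eq:well} then give
\[
1000\nu_k\le\frac{(\Delta+2\nu_k)^2-\Delta^2}{2\tau}\le86\nu_k .
\]
Hence $\nu_k=0$ and $V=\gamma(x,k)$, which proves the claim.

\smallskip\noindent\textbf{Step 3: conclusion.}
If $s_{n-1}\le\frac12$, the competitor $\gamma(s_{n-1}+\tau/2,k_{n-1})$ gives $\FF(V^n_\tau)\le\FF(V^{n-1}_\tau)-\tau/4$. Otherwise $\FF(V^n_\tau)\le-\frac12$. Therefore
\[
\int_0^1V^n_\tau\,r_{k_n}=s_n\ge\min\{n\tau/4,1/2\}-840\tau .
\]
As $\tau\to0$ we have $k_n\to\infty$ uniformly in $n$, and $r_k\weakto0$ as $k\to\infty$. So for every $t>0$, no sequence $\bar V_\tau(t)$ with $\tau\to0$ converges strongly. The same holds for $V_\tau(t)$, since $|V_\tau-\bar V_\tau|\le42\tau$. This proves Theorem \ref{thm:sharp}(2).\qed

\begin{remark}
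For $q=2$ and $p<4$ we may take $\kappa\ge\frac14+\frac\beta2$ in the last example. Every $V\in\K$ satisfies $V(k)\ge A_k/2$ for all but at most one $k$. For these $k$ its normalized ground state satisfies $m_ku(k)^4\le Cb_k^2m_k^{4\kappa-2\beta-1}\le Cb_k^2$. Thus all ground states belong to $L^4$, and yet $\GMM(V_0,T)$ is empty. The uniform bound in (I) cannot be replaced by membership in $L^4$.
\end{remark}

\appendix
\section{A lemma on Dini derivatives}

The following is a variant of a classical monotonicity criterion.

\begin{lemma}\label{le:Dini}
Let $E:[0,T]\to\R$ be lower semicontinuous, and let $g,\rho\in L^1(0,T)$ with $\rho\ge1$. Suppose that
\[
D(t):=\liminf_{s\downarrow t}\frac{E(s)-E(t)}{\int_t^s\rho}<+\infty\quad\text{for every }t\in[0,T),
\]
and that
\[
\liminf_{s\downarrow t}\frac{E(s)-E(t)}{s-t}\le g(t)\quad\text{for a.e. }t.
\]
Then $E(b)-E(a)\le\int_a^bg$ whenever $0\le a<b\le T$.
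\end{lemma}

\begin{proof}
By the Lebesgue differentiation theorem, $D\le g/\rho$ outside a null set $N$. Let $\eps>0$. By the Vitali--Carath\'eodory theorem and outer regularity, there is a lower semicontinuous function $G:[0,T]\to(-\infty,+\infty]$ such that $G>g/\rho$ outside $N$, $G=+\infty$ on $N$, and $\int_a^bG\rho\le\int_a^bg+\eps$. Then $G>D$ at every point of $[0,T)$.

The function $\Psi(t):=E(t)-\int_a^tG\rho$ is lower semicontinuous on $[a,b]$. Every $t<b$ admits points $s>t$, arbitrarily close to $t$, with $\Psi(s)<\Psi(t)$. Hence the largest point of the closed set $\{t\in[a,b]:\Psi(t)\le\Psi(a)\}$ is $b$. Letting $\eps\to0$ concludes the proof.
\end{proof}

\end{document}
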